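# Exact topological stripe ground states of doped Chern insulators in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chern insulator that breaks time reversal spontaneously can store doped charge on walls between domains of opposite Chern number. The evidence for such topological stripes comes from mean-field theory and from simulations of a narrow cylinder with one hole. We prove that stripes are the ground state in two dimensions, at finite hole density, for two finite-range, time-reversal-invariant models in which localized fermion doublets carry the order parameter. For spinless fermions on the checkerboard lattice, the undoped system is a uniform Chern insulator, while throughout an interval of dopings every ground state is an exactly periodic stripe state. For a spinful model with density-density interactions up to third neighbors, stripes form at every small doping $\delta$, with a width asymptotically proportional to $1/\delta$. In that model we also prove that a flux cycle pumps two particles onto or off each wall. The proofs rest on a trace-norm estimate that controls the gapless wall modes without expanding in the hopping.

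---

*Introduction.*—Interactions can turn a time-reversal-invariant metal or semimetal into a quantum anomalous Hall (QAH) insulator [1–3]. The two resulting ground states have opposite Chern numbers, so a wall between them carries chiral modes. Such domains and walls have been observed in moiré materials [4,5].

Doping can make the walls energetically favorable. Hartree-Fock calculations found polarons and domain walls on the checkerboard lattice [6], and skyrmion crystals and domain states in the Kane-Mele-Hubbard model [7]. Julià-Farré *et al.* [8] went beyond mean field with a DMRG study of a $6\times64$ cylinder. They found that one hole creates one wall, named this a topological stripe state, and characterized it by a flux pump. The idea that in-gap modes can pay for a wall or texture also appears in Refs. [9–11]. These works leave open whether stripes beat all other states in two dimensions at a finite density of holes.

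Rigorous results on stripes cover Falicov-Kimball models near strong coupling, where the fermions are gapped [12,13], and classical models with competing interactions [14,15]. Topological stripes pose a different problem. Their wall modes are gapless, so they mediate long-range forces and obstruct the usual expansions.

In this work we overcome this obstacle and determine the doped ground states of two models, comparing against all many-body states. From Refs. [14,15] we take the strategy of charging errors to the corners of walls and of slicing configurations into rows and columns. The new ingredient is a fermionic estimate that makes this strategy work with gapless modes. All proofs are in the Supplemental Materials (SM).

*Models.*—We work on an $L\times L$ torus of unit cells $r$. Each cell contains itinerant orbitals and one localized fermion in a time-reversal doublet, with $S_r=n^f_{r+}-n^f_{r-}=\pm1$. The doublets interact through

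$$
H_S=-J_1\sum_{\langle rr'\rangle}S_rS_{r'}+J_2\sum_{\langle\!\langle rr'\rangle\!\rangle}S_rS_{r'}+J_R\sum_r\left(S_rS_{r+Re_x}+S_rS_{r+Re_y}\right),\tag{1}
$$

where the second sum runs over diagonal neighbors. Up to a constant,

$$
H_S=\sigma B+2J_2\,n_c+2J_R\,P,\qquad \sigma=2J_1-4J_2-2RJ_R .\tag{2}
$$

Here $B$ is the total wall length and $n_c$ is the number of corners. The integer $P\ge0$ vanishes when the walls on every row and column are at least $R$ apart (SM, Sec. SI). We take $\sigma$, $J_2$ and $J_R$ as independent parameters. The last two terms of Eq. (2) vanish for uniform states and for wide straight stripes alike, so they do not decide between them.

**Model I** keeps the spinless checkerboard hopping Hamiltonian $H_0$ of Ref. [8], which has a quadratic band touching, and couples its loop current to the doublets:

$$
H_{\rm I}=H_0+\lambda\sum_rS_r\,\xi_r+H_S .\tag{3}
$$

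Cell $r$ has sites at $r$ and $r+(\frac12,\frac12)$. The operator $\xi_r$ is half the sum of the loop currents around the two plaquettes that share the bond between these sites. Orientations are staggered, so that $\sum_r\xi_r$ contains each nearest-neighbor current once. For $S_r\equiv\pm1$ the Bloch Hamiltonian is

$$
h^\pm=-4t\cos\tfrac{k_x}2\cos\tfrac{k_y}2\,\tau_x\pm4\lambda\sin\tfrac{k_x}2\sin\tfrac{k_y}2\,\tau_y+2J(\cos k_x-\cos k_y)\,\tau_z .
$$

For $t,J,\lambda\neq0$ it has a gap $(-\Delta,\Delta)$, and the two signs give opposite Chern numbers of modulus one [2]. Both the gap and the topology are induced by the interaction.

**Model II** has spinful fermions, $\alpha=\pm$, and only density-density interactions:

$$
H_{\rm II}=\sum_{\alpha,r,r'}c^\dagger_{r\alpha}h^\alpha_{rr'}c_{r'\alpha}+U\sum_{r,\alpha}n_{r\alpha}\,n^f_{r,-\alpha}+H_S,\qquad U=\infty .\tag{4}
$$

Here $h^+=\sin k_x\,\tau_x+\sin k_y\,\tau_y+(1-\cos k_x-\cos k_y)\,\tau_z$ is the Qi-Wu-Zhang Hamiltonian [16], with gap $(-1,1)$, and $h^-$ is its time reverse. As in the infinite-$U$ Falicov-Kimball model [17], each species is confined to its own domains.

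Both models are invariant under translations and time reversal, and both conserve every $S_r$. With $N$ itinerant fermions, the hole doping is $\delta=1-N/L^2$. A *periodic pattern of width $w$* is one of the $4w$ configurations made of horizontal or vertical stripes of width $w$ and alternating sign.

*Topological stripe state.*—Our first result shows that doping alone, at fixed couplings, turns the uniform QAH state into stripes.

**Theorem 1.** *Fix $t,J,\lambda\ne0$ in Model I. There is $c>0$ such that, for every sufficiently large even $R$, there are an interval of $\sigma$ of length $c$, a constant $K_R$, and dopings $0<\delta_1<\delta_2$ with $\delta_2-\delta_1\ge c/R$, for which the following holds. Let $\sigma$ lie in this interval, let $J_2,J_R\ge K_R$, and let $L$ be a large multiple of $2R$.*

*(a) At $\delta=0$ there are exactly two ground states, the uniform Chern insulators $S\equiv\pm1$. The gap above them is bounded below uniformly in $L$.*

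*(b) For every $N$ with $\delta\in[\delta_1,\delta_2]$, the configurations that occur in the ground space are exactly the $4R$ periodic patterns of width $R$.*

*(c) Let $\gamma$ be the one-body density matrix of a ground state with one such pattern, and let $\Pi^\pm$ be the Fermi projector of $h^\pm$. For an orbital $e$ in a cell $r$ at distance $\ell\geq1$ from the nearest wall,*

$$
\|(\gamma-\Pi^{S_r})e\|\le C_p\,\ell^{-p}\quad\text{for every }p,
$$

*with $C_p$ independent of $R$ and $L$.*

Part (b) gives perfect long-range order, with broken translation symmetry and a chosen orientation. Part (c) says that the holes are bound to the walls, and that each stripe is an undoped Chern insulator inside. In particular, Kitaev's real-space Chern number [18], evaluated on a disk of radius $R/4$ in the middle of a stripe, is $\pm1+O(R^{-p})$, with alternating sign. A wall between two such domains carries two net chiral modes [19].

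The mechanism is that the wall spectrum fills the gap. Lowering the chemical potential $\mu$ therefore reduces the wall tension by an amount independent of $R$, and the tension changes sign before $\mu$ reaches the bulk band.

The difficulty is to exclude every other configuration. The fermionic energy is ${\rm Tr}\,f(h)$ with $f(E)=\min(E-\mu,0)$, and the kink of $f$ makes it nonlocal. We write

$$
{\rm Tr}\,f(h)={\rm Tr}\,\varphi(h)-\tfrac12\|g(h)\|_1 ,\tag{5}
$$

with $\varphi$ and $g$ smooth and $g$ supported in the bulk gap. The operator $g(h)$ is quasi-local and lives on the walls, and all nonlocality sits in the trace norm. The triangle inequality then lets us cut $g(h)$ into pieces, with exactly the sign needed for a lower bound on the energy. The proof uses only locality, symmetries, and a nonzero Chern number.

*Stripe width selected by doping.*—In Model I the width is set by the interaction range. In Model II the range can be fixed at third neighbors, and the doping selects the width. For $0<k_c<\pi/2$ put

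$$
\sigma(k_c)=\frac{k_c\sin k_c+\cos k_c-1}{\pi}-A_0 ,\tag{6}
$$

where $A_0$ is the explicit integral in Eq. (S10). This function is strictly increasing, so a range of $k_c$ is an interval of $\sigma$.

**Theorem 2.** *In Model II let $R=2$, $J_R\ge1$, and $\sigma=\sigma(k_c)$ with $0<\cos k_c\le1/20$. There are $K$ and $\delta_0>0$ such that the following holds for $J_2\ge K$.*

*(a) At $\delta=0$ the conclusion of Theorem 1(a) holds for all large $L$.*

*(b) For each $\delta\in(0,\delta_0)$ there is an integer $w=w(\delta)$, with*

$$
w(\delta)\,\delta\to k_c/\pi\qquad(\delta\to0),\tag{7}
$$

*such that one of two alternatives holds for $N=\lfloor(1-\delta)L^2\rfloor$ and all large multiples $L$ of $2w(w+1)$:*

1. *The ground-state configurations are exactly the periodic patterns of width $w$.*
2. *Every ground-state configuration has $O(1)$ corners. All but $O(L)$ of its cells lie in straight stripes that wind around the torus, share one orientation, and have width $w$ or $w+1$.*

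*Every sufficiently large $w$ occurs in alternative 1 on an open interval of dopings. The theorem also holds for any $k_c\in(\pi/3,\pi/2)$ if $R$ is large enough.*

The constant $K$ does not depend on $\delta$, so a single Hamiltonian has stripes at all small dopings. There is no phase separation into a striped and an undoped region, because the doped walls repel each other. Their interaction per unit length at a large distance $w$ is

$$
I_w\simeq\frac{(1-a_F^2)^2}{4\pi\mu^2}\,\frac{a_F^{2w+1}}{w},\qquad a_F=1-\sqrt{1-\mu^2}>\tfrac12 .\tag{8}
$$

*Topological pump across the stripes.*—Reference [8] applied Laughlin's flux insertion [20] numerically to its single wall. For Model II the response can be derived at finite doping.

**Theorem 3.** *Take a ground state from Theorem 2(b) with a definite configuration and definite momentum occupations in each stripe. Insert a flux $2\pi$ adiabatically through the cycle along which the stripes wind. For large $L$, each complete stripe carries $\nu+O(e^{-cw})$ particles to the right across its midline, where $\nu=\pm1$ alternates from stripe to stripe. The charge between the midlines of two adjacent stripes thus changes by*

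$$
\Delta Q=\nu_l-\nu_r+O(e^{-cw})=\pm2+O(e^{-cw}).\tag{9}
$$

*Stability of the stripe order.*—The proof of Theorem 1 gives an operator inequality, which also constrains perturbed models. Add to $H_{\rm I}$ any $V$ that conserves $N$ and satisfies $\|V\|\le\epsilon L^2$. Examples are weak repulsions $V_1,V_2,V_3$ of the form used in Ref. [8], and tunneling within the doublets. For $\delta\in[\delta_1,\delta_2]$, a randomly placed $\ell\times\ell$ window in any ground state then shows a perfect periodic pattern with probability at least

$$
1-CR\,\ell^2\epsilon .\tag{10}
$$

Stripe order therefore survives up to lengths of order $(R\epsilon)^{-1/2}$. We do not prove long-range order for $\epsilon>0$.

*Conclusions.*—Topological stripes are exact ground states of doped two-dimensional Chern insulators. Relative to the numerical result for one hole on a narrow cylinder [8], we have obtained the thermodynamic limit at finite doping, global optimality, the dependence of the width on doping, and a proof of the pump relation. These gains come with a change of Hamiltonian: conserved doublets carry the order parameter, and a large corner energy keeps the walls straight. The two-dimensional phase diagram at the strong couplings simulated in Ref. [8] remains open.

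## References

[1] S. Raghu, X.-L. Qi, C. Honerkamp, and S.-C. Zhang, Phys. Rev. Lett. **100**, 156401 (2008).
[2] K. Sun, H. Yao, E. Fradkin, and S. A. Kivelson, Phys. Rev. Lett. **103**, 046811 (2009).
[3] S. Sur, S.-S. Gong, K. Yang, and O. Vafek, Phys. Rev. B **98**, 125144 (2018).
[4] S. Grover *et al.*, Nat. Phys. **18**, 885 (2022).
[5] R. Xiong *et al.*, arXiv:2608.06569.
[6] S. Julià-Farré, M. Müller, M. Lewenstein, and A. Dauphin, Phys. Rev. Lett. **125**, 240601 (2020).
[7] M. Gonçalves and S.-Z. Lin, arXiv:2407.12198.
[8] S. Julià-Farré, L. Cardarelli, M. Lewenstein, M. Müller, and A. Dauphin, arXiv:2301.03312.
[9] O. Tchernyshyov and F. Wilczek, arXiv:cond-mat/9911347.
[10] N. Paul and L. Fu, arXiv:2103.02617.
[11] G. Shavit and Y. Oreg, arXiv:2111.07259.
[12] K. Haller and T. Kennedy, arXiv:cond-mat/0004104.
[13] V. Derzhko and J. Jędrzejewski, arXiv:cond-mat/0409044.
[14] A. Giuliani and R. Seiringer, Commun. Math. Phys. **347**, 983 (2016).
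[15] S. Daneri and E. Runa, Arch. Ration. Mech. Anal. **231**, 519 (2019).
[16] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).
[17] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).
[18] A. Kitaev, Ann. Phys. **321**, 2 (2006).
[19] M. Kotani, H. Schulz-Baldes, and C. Villegas-Blas, arXiv:1405.0408.
[20] R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981).
[21] E. W. Cheney, *Introduction to Approximation Theory* (McGraw-Hill, 1966).
[22] A. Drouot and X. Zhu, arXiv:2311.00918.

---

# Supplemental Materials

Distances between cells are measured in the maximum norm. Boxes on the torus are read in the periodic extension of the configuration $s=(S_r)$. The constants $C,c>0$ never depend on $L$ or $s$, and in Sec. SIII they depend on $R$ only when this is indicated.

## SI. Definition of walls, corners and segments

A *wall bond* joins nearest-neighbor cells of opposite sign, and $B$ is the number of wall bonds. A $2\times2$ block of cells is a *corner* if it has three equal spins or is a checkerboard. Let $n_3$ and $n_4$ count these two types, and put $n_c=n_3+4n_4$. Let $n_s$ count the blocks cut by a straight wall.

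Then $2B=2n_s+2n_3+4n_4$. The number of broken diagonal bonds is $2n_s+n_3=2B-n_c$.

A *segment* is a maximal run of equal spins in a nonconstant row or column. There are $B$ segments. If a window of $R$ consecutive bonds contains $n$ wall bonds, the range-$R$ bond across it is broken exactly when $n$ is odd. So the number of broken range-$R$ bonds is $RB-P$, where $P$ is the sum of $n-(n\bmod 2)$ over all windows. This proves Eq. (2).

A window with $n\ge1$ contains $n-1$ whole segments, and a segment of length $w<R$ lies in $R-w$ windows. Hence

$$
P\ge\sum_{\rm segments}(R-w)_+ ,\tag{S1}
$$

and $P=0$ if no segment is shorter than $R$.

We will often use that *a rectangle without corners is striped*. Indeed, the product of the spins in each of its blocks is $+1$, so $s(x,y)=s'(x)s''(y)$. If both factors were nonconstant, some block would be a checkerboard.

At fixed $s$ the itinerant fermions have a one-body Hamiltonian $h(s)$. The minimum of $H-\mu N$ is

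$$
\Omega(s)=\sigma B+2J_2n_c+2J_RP+{\rm Tr}\,f(h(s)),\qquad f(E)=\min(E-\mu,0).
$$

We write $e_0$ for the trace per cell of $f(h^\pm)$ on the torus. It is the same for both signs, by time reversal.

## SII. Details on the trace-norm estimate

Let $\mu$ range over a compact interval inside the bulk gap. Choose a smooth $\chi$ with $0\le\chi\le1$, supported in the gap and equal to $1$ near that interval. Set

$$
g(E)=(E-\mu)\chi(E),\qquad \varphi(E)=\tfrac12(E-\mu)-\tfrac12|E-\mu|\,(1-\chi(E)).
$$

Both functions are smooth, uniformly in $\mu$. They satisfy $f=\varphi-|g|/2$, which is Eq. (5), and $g(h^\pm)=0$.

Jackson's theorem [21] states that a $C^p$ function on a compact interval can be approximated uniformly by polynomials of degree $n$, with error $O(n^{-p})$. We apply it on an interval containing all one-body spectra. For $F\in\{\varphi,g\}$ this gives $F=\sum_{j\ge0}p_j$, with $\deg p_j\le2^j$ and $\|p_j\|_\infty\le C2^{-5j}$.

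**Lemma S1.** *Let $D[F]$ be an operator that depends linearly on $F$, with $\|D[F]e\|\le6\|F\|_\infty$ for every orbital $e$. Suppose that $D[p]e=0$ for all polynomials of degree at most $n$, except for orbitals in a set of $M(n)$ cells. Then, for $F\in\{\varphi,g\}$,*

$$
\|D[F]\|_1\le C\sum_j2^{-5j}M(2^j).
$$

*Proof.* Apply $\|X\|_1\le\sum_e\|Xe\|$ to each $X=D[p_j]$, and sum over $j$. ∎

For a Hermitian $G$ and a set of cells $T$, splitting $G$ into its positive and negative parts gives

$$
\|1_TG1_T\|_1\le{\rm Tr}\,1_T|G| .\tag{S2}
$$

## SIII. Analysis of the checkerboard model

### A. Symmetries and wall modes

The operator $h(s)$ connects cells at distance at most $1$, and its matrix elements depend on spins at distance at most $1$. If $\deg p\le n$ and $e$ lies in cell $r$, then $p(h(s))e$ is therefore supported in, and determined by $s$ in, the *box* of radius $n+1$ around $r$.

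Complex conjugation maps $h(s)$ to $h(-s)$. Two further operations map $h(s)$ to $-h(s')$, where $s'$ is the geometric image of $s$:

- the mirror $x\leftrightarrow y$, combined with $\tau_z$;
- inversion through $(\frac14,\frac14)$, combined with $\tau_z$ and complex conjugation.

Hence all periodic patterns $\pi$ of width $R$ have the same spectrum, and it is symmetric about $0$. Define the fermionic energy per wall bond,

$$
\varepsilon_R(\mu)=\frac R{L^2}\left[{\rm Tr}\,f(h(\pi))-e_0L^2\right].
$$

At fixed $R$ it converges as $L\to\infty$, being a Riemann sum over momenta.

**Lemma S2.** *For every open interval inside the gap there is $c>0$ such that $h(\pi)$ has at least $cL^2/R$ eigenvalues in the interval, for all large $R$ and then all large $L$.*

*Proof.* We use Theorem 1 of Ref. [22]. Suppose that a short-range Hamiltonian agrees, away from a straight interface, with two Hamiltonians that have a common gap and different Chern numbers. Then its spectrum contains that gap.

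Apply this to a single wall, and write the interval as $(E-b,E+b)$. There are a momentum $k_0$ along the wall and a finitely supported unit vector $\psi$ with $\|(h_{\rm wall}(k_0)-E)\psi\|<b/3$. Since $h_{\rm wall}(k)$ is Lipschitz in $k$, this norm stays below $b$ on a fixed interval of momenta.

For large $R$, place a copy of $\psi$ on every second wall of $\pi$. The copies have disjoint supports, and so do their images. Each allowed momentum in that interval therefore contributes at least $L/2R$ eigenvalues. ∎

Fix $0<u_1<u_2<\Delta$, avoiding the countably many energies at which the integrated density of states of some periodic pattern jumps. List the eigenvalues of $h(\pi)$ in pairs $\pm E_j$ with $E_j\ge0$. Then

$$
\varepsilon_R(-u)=\varepsilon_R(0)-\frac R{L^2}\sum_j(u-E_j)_+ ,
$$

and the number of holes at $\mu=-u$ is the number of $E_j$ below $u$.

Apply Lemma S2 to $(0,u_1/2)$ and to $(u_1,u_2)$. First, $\varepsilon_R(0)-\varepsilon_R(-u_1)\ge4c_0$, with $c_0>0$ independent of $R$. Second, for large $L$ the dopings at $-u_1$ and $-u_2$ enclose a fixed interval $[\delta_1,\delta_2]$, with $\delta_1>0$ and length at least $c/R$.

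Choose $\sigma$ so that $\sigma+\lim_L\varepsilon_R(0)\in[\frac32c_0,\frac52c_0]$. For large $L$, the wall tension $\theta=\sigma+\varepsilon_R(\mu)$ then obeys

$$
\theta\ge c_0\quad(\mu=0),\qquad\theta\le-c_0\quad(-u_2\le\mu\le-u_1).\tag{S3}
$$

### B. Lower bound for an arbitrary configuration

A *defect* is a corner, or a wall bond at the end of a segment shorter than $R$. By Eq. (S1) there are at most $n_c+2P$ defects. A wall bond is *good* if no defect lies within distance $10R$. Near a good bond, $s$ consists of parallel straight walls at least $R$ apart. The number $B'$ of good bonds satisfies

$$
0\le B-B'\le CR^2(n_c+P).
$$

The *bar* of a good bond consists of the $R$ cells in line with it, $R/2$ on each side. Distinct bars are disjoint. Each bar agrees with exactly one periodic pattern $\pi$ of width $R$. Two bars that touch belong to the same wall or to walls exactly $R$ apart, so they have the same $\pi$.

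Let $T_\pi$ be the union of the bars with pattern $\pi$. Let $Z=L^2-RB'$ be the number of cells not covered by any bar.

**Lemma S3.** *For $\mu\in[-u_2,0]$ and every $s$,*

$$
{\rm Tr}\,f(h(s))\ge e_0L^2+\varepsilon_RB'-CR^{-3}\min(Z,B)-CR^2(n_c+P).
$$

*Proof.* For an orbital $e$ in cell $r$, define

$$
D[F]e=\left[F(h(s))-F(h^{s_r})\right]e-1_{T_\pi}\left[F(h(\pi))-F(h^{s_r})\right]e .
$$

The second term is present only if $r\in T_\pi$ for some $\pi$. For $\deg p\le n$ we have $D[p]e=0$ in each of two cases:

(i) The box around $r$ lies in one $T_\pi$. Then $s=\pi$ on the box, and the two terms cancel.

(ii) The configuration $s$ is constant on the box, and so is $\pi$ if $r\in T_\pi$. Then both terms vanish.

First let $n\le R/4-2$, and let $r$ be farther than $11R$ from every defect. If a wall crosses the box, the bars of that wall cover the box, and (i) applies. Otherwise (ii) applies. Indeed, for $r\in T_\pi$ the nearest wall of $\pi$ is also a wall of $s$, and the other walls of $\pi$ are at least $R/2$ away. Thus $M(n)\le CR^2(n_c+P)$.

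Now let $n>R/4-2$. Touching bars share their pattern, so (i) applies unless the box contains an uncovered cell. Also, (ii) applies unless a wall bond lies within distance $\max(n+1,R/2)\le Cn$ of $r$. Thus $M(n)\le Cn^2\min(Z,B)$.

Lemma S1 now gives, for $F\in\{\varphi,g\}$,

$$
\|D[F]\|_1\le CR^{-3}\min(Z,B)+CR^2(n_c+P).
$$

Since $g(h^\pm)=0$, we have $g(h(s))=\sum_\pi1_{T_\pi}g(h(\pi))1_{T_\pi}+D[g]$. We bound its trace norm by the triangle inequality and Eq. (S2). We also take the trace of the definition of $D[\varphi]$. Inserting both into Eq. (5) yields

$$
{\rm Tr}\,f(h(s))\ge e_0L^2+\sum_\pi\left[{\rm Tr}\,1_{T_\pi}f(h(\pi))-e_0|T_\pi|\right]-\|D[\varphi]\|_1-\tfrac12\|D[g]\|_1 .
$$

The $L^2/R$ bars of a periodic pattern are related by translations and time reversal. Each bar therefore contributes $\varepsilon_R$ to the sum. ∎

### C. Proof of Theorem 1 and of Eq. (10)

Adding Eq. (2) to Lemma S3 gives

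$$
\Omega(s)-e_0L^2\ge\theta B'-CR^{-3}\min(Z,B)+(2J_2-C_R)n_c+(2J_R-C_R)P .
$$

Take $R$ large, and then take $K_R$ large.

*(a)* At $\mu=0$, Eq. (S3) gives $\Omega(s)-e_0L^2\ge c_0B/2$. The two uniform states with a filled lower band attain $e_0L^2$ and have $N=L^2$. Every other eigenstate lies at least $\min(c_0/2,\Delta)$ higher.

*(b)* For $\mu\in[-u_2,-u_1]$, use $B'=(L^2-Z)/R$ and $\Omega(\pi)=e_0L^2+\theta L^2/R$. Then

$$
\Omega(s)-\Omega(\pi)\ge\left(\frac{c_0}R-\frac C{R^3}\right)Z\ge\frac{c_0}{2R}\,Z .\tag{S4}
$$

If $Z=0$, touching bars cover the torus, so $s$ is a periodic pattern.

Every $N$ with $\delta\in[\delta_1,\delta_2]$ is the particle number of a ground state of $h(\pi)-\mu$ for some $\mu$ in this range. The ground states at fixed $N$ are therefore grand-canonical ground states at that $\mu$, which proves (b).

*(c)* The density matrix $\gamma$ equals $1$ on levels below $\mu$ and $0$ on levels above $\mu$. Choose a smooth step $\vartheta$ that falls from $1$ to $0$ within the region where $\chi=1$. With $h=h(\pi)$ we have $\gamma-\vartheta(h)=(\gamma-\vartheta(h))\chi(h)$. Also $\vartheta(h^\pm)=\Pi^\pm$ and $\chi(h^\pm)=0$. Hence

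$$
\|(\gamma-\Pi^{s_r})e\|\le\|(\chi(h)-\chi(h^{s_r}))e\|+\|(\vartheta(h)-\vartheta(h^{s_r}))e\| .
$$

Polynomials of degree below $\ell-2$ cancel in both differences. Jackson's theorem then gives $C_p\ell^{-p}$. ∎

Finally, Eq. (S4) implies the operator inequality $H_{\rm I}-\mu N\ge\Omega(\pi)+c_0Z/2R$. Using an unperturbed ground state as a trial state for $H_{\rm I}+V$ gives $\langle Z\rangle\le4R\epsilon L^2/c_0$ in every perturbed ground state. A window without uncovered cells lies in a single $T_\pi$. A union bound over its $\ell^2$ cells gives Eq. (10).

## SIV. Analysis of the density-density model

Here $h(s)$ is the direct sum of the restrictions of $h^\pm$ to the sets $\{s=\pm1\}$. For $1\le w<L$, let $h_w$ be the restriction to a strip of width $w$ that winds around the torus. Put

$$
\varepsilon_L(w)=L^{-1}{\rm Tr}\,f(h_w)-we_0,\qquad\mathcal E_L(w)=\sigma+2J_R(R-w)_++\varepsilon_L(w).
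$$

By rotation and time-reversal symmetry, these do not depend on the orientation or the spin. We take $\mu=-u$, where $u$ ranges over a fixed compact interval in $[0,1)$ that contains $0$ and a neighborhood of $u_c=\sin k_c$.

### A. Slicing of the fermionic energy

**Lemma S4.** *For every $s$,*

$$
\Omega(s)-e_0L^2\ge\sum_{\rm segments}\mathcal E_L(w)+(2J_2-C)\,n_c .\tag{S5}
$$

*Proof.* Consider one spin. Write $h$ for its bulk Hamiltonian and $\mathcal D$ for the set of cells available to it. Group identical row segments in consecutive rows into maximal *stacks* $Q$. Let $h_Q$ be the restriction of $h$ to the vertical strip through $Q$, and let $Y$ be the set of cells in the rows of $Q$. Define $Q'$, $h_{Q'}$ and $Y'$ in the same way for columns.

Suppose a stack does not wind around the torus. Then a corner touches its top segment from above, since a corner-free rectangle there would be vertically striped and the stack would continue. So there are at most $Cn_c$ such stacks. Mark the four extreme cells of each, and mark the cells of all corners.

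For an orbital $e$ in a cell $r\in\mathcal D$ with $r\in Q\cap Q'$, set

$$
D[F]e=\left[F(h_{\mathcal D})-F(h)\right]e-1_Y\left[F(h_Q)-F(h)\right]e-1_{Y'}\left[F(h_{Q'})-F(h)\right]e .
$$

The second term is omitted if the row of $r$ is constant, and the third if its column is constant.

Let $\deg p\le n$, and suppose that the box of radius $n+1$ around $r$ contains no marked cell. The box is then striped, say vertically. We check that $D[p]e=0$:

- The column through $r$ does not end in the box, so the third term vanishes.
- A hop cannot cross a forbidden column, so $p(h_{\mathcal D})e=p(h_Q)e$. If the row is constant, both equal $p(h)e$.
- The vector $[p(h_Q)-p(h)]e$ is nonzero only if an end of the row segment lies in the box. In that case the top and bottom rows of $Q$ miss the box, because it contains no marked cell. So $1_Y$ can be dropped.

Thus $M(n)\le Cn^2n_c$, and Lemma S1 gives $\|D[\varphi]\|_1+\|D[g]\|_1\le Cn_c$.

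Since $g(h)=0$,

$$
g(h_{\mathcal D})=\sum_Q1_Qg(h_Q)1_Q+\sum_{Q'}1_{Q'}g(h_{Q'})1_{Q'}+D[g].
$$

Equations (5) and (S2) give, as in Lemma S3,

$$
{\rm Tr}\,f(h_{\mathcal D})\ge e_0|\mathcal D|+\sum_{Q\text{ and }Q'}\left[{\rm Tr}\,1_Qf(h_Q)-e_0|Q|\right]-Cn_c .
$$

By translation invariance along the strips, each segment of a stack contributes $\varepsilon_L(w)$. Summing over both spins and using Eq. (S1) proves the lemma. ∎

Suppose that $\mathcal E_L$ takes a negative value. Define

$$
\kappa=-\min_w\mathcal E_L(w),\qquad\eta=-\min_w\frac{\mathcal E_L(w)}w,\qquad W=\frac{4\kappa}\eta .
$$

For a cell $r$, let $w_x$ and $w_y$ be the lengths of its row and column segments, taken to be infinite for a constant line. Let $w_r=\min(w_x,w_y)$, and put

$$
X_r=\begin{cases}\eta+\mathcal E_L(w_r)/w_r,&w_r<W,\\ \eta/2,&w_r\ge W.\end{cases}
$$

Note that $X_r\ge0$, with equality only if $w_r$ is an optimal width, meaning that it minimizes $\mathcal E_L(w)/w$.

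**Lemma S5.** *For every $s$,*

$$
\Omega(s)\ge(e_0-\eta)L^2+\sum_rX_r+\left(2J_2-C-8\kappa^2/\eta\right)n_c .\tag{S6}
$$

*Proof.* The sum in Eq. (S5) equals $\sum_r[\mathcal E_L(w_x)/w_x+\mathcal E_L(w_y)/w_y]$, where infinite lengths contribute zero.

If $w_r\ge W$, the summand is at least $-\eta/2=-\eta+X_r$. Otherwise it is at least $-\eta+X_r-\kappa/\max(w_x,w_y)$. The last terms add up to at least $-\kappa$ times the number of segments that cross a perpendicular segment shorter than $W$.

Consider such a column segment, crossing a short row segment at $r$. Form the rectangle that extends from $r$ to just beyond the right end of the row segment and just beyond the top of the column segment. It contains walls of both orientations, so it contains a corner. That corner, together with one of at most $W$ horizontal offsets, determines the column segment.

There are thus at most $Wn_c$ such column segments, and likewise for rows. The total loss is at most $2\kappa Wn_c=8\kappa^2n_c/\eta$. ∎

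### B. Exact energy of a strip

Let $k$ be the momentum along the strip, and put $a=1-\cos k$ and $m=\sin k$. In the eigenbasis of $\tau_y$,

$$
h_w(k)=\begin{pmatrix}m&\mathsf M\\ \mathsf M^\dagger&-m\end{pmatrix},\qquad \mathsf M=a-\mathsf T,\tag{S7}
$$

where $\mathsf T$ is the $w\times w$ shift matrix. The energies are $\pm\sqrt{m^2+\zeta^2}$, where $\zeta$ runs over the singular values of $\mathsf M$.

The matrix $\mathsf M^\dagger\mathsf M$ is a rank-one perturbation of a Toeplitz matrix bounded below by $(1-a)^2$. So every singular value except the smallest, $\zeta_w$, is at least $|1-a|$, and gives an energy of modulus at least $1$. For $a\ge1$ the same holds for $\zeta_w$. The only levels inside the gap are therefore $\pm E_w$, with $E_w=\sqrt{m^2+\zeta_w^2}$ and $|k|<\pi/2$.

The $j$th subdiagonal of $\mathsf M^{-1}$ has entries $a^{-j-1}$. Hence $\zeta_w$ increases with $a$, and $E_w$ increases strictly on $[0,\pi/2]$. Moreover,

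$$
\|\mathsf M^{-1}\|_{\rm HS}^2=a^{-2w}\sum_{i<w}(i+1)a^{2i},
$$

and the other singular values contribute at most $w/(1-a)^2$ to this sum. For $a<1$ it follows that

$$
\zeta_w^2\ge(1-a^2)^2a^{2w},\qquad\zeta_w^2=(1-a^2)^2a^{2w}\,(1+o(1)).\tag{S8}
$$

The second relation holds as $w\to\infty$, uniformly for $a$ bounded away from $1$.

Let $z$ be the larger root of $z^2-(1+2a+\omega^2)z+a^2=0$. The recursion for tridiagonal determinants gives

$$
\det(\omega^2+m^2+\mathsf M^\dagger\mathsf M)=z^w\,\frac{1+\beta q^w}{1+\beta},\qquad q=\frac{a^2}{z^2},\quad\beta=\frac{m^2+\omega^2}{(z-1)^2}=\frac{1-a^2/z}{z-1}.
$$

We use $2\pi|E|=\int_{\mathbb R}\ln(1+E^2/\omega^2)\,d\omega$, and note that the factor $z^w$ gives the bulk energy. With $\langle\cdot\rangle$ denoting the average over $k$, the limit of $\varepsilon_L(w)$ is

$$
\varepsilon(w)=A_0-A_w-\Gamma_w(u),\tag{S9}
$$

where

$$
A_w=\Big\langle\frac1{2\pi}\int_{\mathbb R}\ln(1+\beta q^w)\,d\omega\Big\rangle,\qquad\Gamma_w(u)=\langle(u-E_w)_+\rangle .\tag{S10}
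$$

Write $u=\sin k_F$ and $a_F=1-\cos k_F$. Then $\Gamma_\infty(u)=(k_F\sin k_F+\cos k_F-1)/\pi$. With Eq. (6), the limit of $\mathcal E_L$ becomes

$$
\mathcal E(w)=-\left[\Gamma_\infty(u)-\Gamma_\infty(u_c)\right]+I_w,\qquad I_w=2J_R(R-w)_++G_w-A_w .\tag{S11}
$$

Here

$$
G_w=\Gamma_\infty-\Gamma_w=\frac1\pi\int_0^{k_F}\left[\min(u,E_w)-m\right]dk\ge0,
$$

and $G_w$ is nondecreasing in $u$.

**Lemma S6.** *Under the hypotheses of Theorem 2, $I_w>0$ for all $w\ge1$ and $u\ge u_c$. For $u$ near $u_c$, Eq. (8) holds uniformly in $u$, and $I_w$ is strictly convex in $w$ for all large $w$.*

*Proof.* **Upper bound on $A_w$.** Write $a=x/(1-x)^2$ with $0\le x\le\frac12$. Then $z\ge z_0+\omega^2$ with $z_0=(1-x)^{-2}$. It follows that $q\le x^2\le\frac14$ and $\beta\le\omega^{-2}$, so $A_w\le2^{-w}$.

For a sharper bound, use

$$
\beta q^2\le a^4\Big(\frac{z_0}{z_0-1}\Big)^2\frac{m^2+\omega^2}{(z_0+\omega^2)^6}.
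$$

Integrating over $\omega$ gives

$$
\frac1{2\pi}\int\beta q^2\,d\omega\le\frac{63}{512}\left[\frac{x^3(1-2x)}{(1-x)(2-x)}+\frac{x^2(1-x)}{9(2-x)^2}\right].
$$

The second term in the bracket is at most $1/162$. The first is at most $\frac{27}{2048}\cdot\frac{49}{44}$ for $x\le\frac37$, and at most $\frac{27}{2401}\cdot\frac43$ for $x\ge\frac37$. Both numbers are below $0.015$. Therefore

$$
A_w\le0.00261\cdot4^{2-w}\qquad(w\ge2).\tag{S12}
$$

**Large $w$.** By Eq. (S8), $E_w-m=(1+o(1))\,\zeta_w^2/2m$ on the range of integration of $G_w$. The cutoff at $u$ acts only in an exponentially small neighborhood of $k_F$. Since $dk=da/m$, Laplace's method at $a=a_F$ gives the right side of Eq. (8) for $G_w$.

For $k_c>\pi/3$ we have $a_F>\frac12$, so $A_w$ is negligible by Eq. (S12). This proves Eq. (8). Thus $I_w>0$ for large $w$, and $I_{w+1}/I_w\to a_F^2<1$, which implies strict convexity.

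For $w<R$, positivity follows from $J_R\ge1$ and $A_w\le\frac12$. This completes the proof when $R$ is large.

**The case $R=2$, $w\ge2$.** We have $dk\ge da$ and $\min(u,E_w)-m\ge\frac12\min(u^2-m^2,\zeta_w^2)$, where $u^2-m^2=(1-a)^2-\cos^2k_F$.

Equation (S8) and the monotonicity of $\zeta_w$ give $\zeta_w^2\ge4^{2-w}y(a)$. Here $y=(1-a^2)^2a^4$ on $[\frac12,\frac34]$, and $y=0.06$ on $(\frac34,1]$. Hence

$$
G_w\ge\frac{4^{2-w}}{2\pi}\left[\int_{1/2}^1\min\big((1-a)^2,y\big)\,da-\frac{\cos^2k_F}2\right].
$$

On the first interval the minimum is $y$, whose integral exceeds $0.01343$. On the second it is at least $0.96(1-a)^2$, whose integral is $0.005$. With $\cos k_F\le1/20$ we obtain $G_w\ge0.0027\cdot4^{2-w}>A_w$. ∎

The convergence $\varepsilon_L(w)\to\varepsilon(w)$ is uniform in $w<L$ and in $u$. To see this, note that the function of $k$ averaged in Eq. (S9) is continuous, and converges uniformly as $w\to\infty$ by the bounds above. The family is therefore equicontinuous, so its Riemann sums converge uniformly. The bulk energy converges exponentially fast in $L$, because its integrand is analytic.

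### C. Proof of Theorem 2

*(a)* At $\mu=0$ we have $\mathcal E(w)=I_w(u_c)+\Gamma_w(u_c)$. This is positive for each $w$ and has a positive limit as $w\to\infty$. For large $L$ and $2J_2\geq C$, Eq. (S5) thus gives $\Omega(s)-e_0L^2\ge cB$. The conclusion follows as in Theorem 1(a).

*(b)* **Choice of $K$.** For $u>u_c$, Eq. (S11) and Lemma S6 give $\kappa=\Gamma_\infty(u)-\Gamma_\infty(u_c)$ in infinite volume. By Eq. (8) there is $w_1=O(\ln(1/\kappa))$ with $I_{w_1}\le\kappa/2$. Then $\eta\ge\kappa/2w_1$, and so

$$
\kappa^2/\eta\le2\kappa w_1\to0\qquad(u\downarrow u_c).
$$

Fix $u_0>u_c$ close enough to $u_c$. For each $u\in(u_c,u_0]$ and all large $L$, the coefficient of $n_c$ in Eq. (S6) is then at least $1$, provided $J_2\ge K=(C+3)/2$.

**Optimal widths.** Since $I_w(u_c)>0$ for each $w$, the optimal widths diverge as $u\downarrow u_c$. After decreasing $u_0$, they lie in the range where $I_w$ is strictly convex. So the optimal set is one integer or two consecutive integers.

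Every large $w$ is the unique optimum for some $u$. Otherwise $(u_c,u_0]$ would be the union of two disjoint, nonempty, relatively closed sets, on which a smaller or a larger width is optimal.

The hole density per unit length of a strip is $\rho_w=\partial_u\Gamma_w=k_w/\pi$, where $E_w(k_w)=u$. It is continuous and strictly increasing in $u$, and it tends to $k_F/\pi$ uniformly as $w\to\infty$.

The function $\eta(u)$ is convex. Its subdifferential is the convex hull of the values $\rho_w/w$ at the optimal widths, and it shrinks to $0$ as $u\downarrow u_c$. Hence each $\delta$ in some interval $(0,\delta_0)$ belongs to the subdifferential at some $u\in(u_c,u_0)$. Let $w(\delta)$ be the smallest optimal width at that $u$. Equation (7) follows.

**Alternative 1: the optimal width is unique.** Then $w$ remains the unique optimum on a neighborhood of $u$, also for large finite $L$. The periodic patterns of width $w$ attain $(e_0-\eta)L^2$. By Eq. (S6), every minimizer has $n_c=0$ and $w_r=w$ for all $r$, so it is one of these patterns.

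Because $\rho_w$ is strictly increasing, the prescribed $N$ is a ground-state particle number at some chemical potential in this neighborhood. The statement at fixed $N$ follows, and it holds on an open interval of $\delta$.

**Alternative 2: both $w$ and $w+1$ are optimal.** Constants may now depend on $\delta$. For these two widths the integrand in Eq. (S9) is Lipschitz and piecewise analytic, so $\varepsilon_L-\varepsilon=O(L^{-2})$.

To build a trial state, divide the torus into bands of width $2w(w+1)$, and fill each band with stripes of one of the two widths. Choose the proportions so that the particle number at $\mu=-u$ is $N+O(L)$. Correct the remainder with $O(1)$ particles per stripe at the Fermi level, at a cost $O(1/L)$ each. This state has $\langle H-\mu N\rangle\le(e_0-\eta)L^2+O(1)$.

By Eq. (S6), every ground-state configuration therefore has $n_c=O(1)$. It also has $w_r\in\{w,w+1\}$ for all but $O(1)$ cells, because $X_r$ is otherwise bounded away from zero.

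Call a line of the dual lattice *clean* if it passes through no corner. All but $O(1)$ lines are clean, and a clean line is a wall either everywhere or nowhere. Clean walls of both orientations cannot coexist, since they would cross at a corner.

Say that there is no clean horizontal wall. Then horizontal walls lie on $O(1)$ lines, so only $O(L)$ cells have $w_y\le w+1$. Discard these cells, the $O(1)$ exceptional cells, and all cells within distance $w+1$ of a vertical line that is not clean. Each remaining cell lies in a complete vertical stripe of width $w$ or $w+1$. ∎

### D. Proof of Theorem 3

Each complete stripe is a decoupled block of $h(s)$, filled up to the common Fermi level. This level tends to $-u$ as $L\to\infty$. Otherwise $\langle H-\mu N\rangle$ would exceed its minimum by an amount of order $L^2$.

Since $E_w$ is even and increasing in $|k|$ inside the gap, the holes occupy consecutive momenta $k_1<\dots<k_n$ of the band $-E_w$. These run from about $-k_w$ to about $k_w$.

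A flux $\Phi$ replaces $k$ by $k+\Phi/L$, and each momentum evolves separately. At a hole momentum, the $w-1$ filled levels are separated from the others by at least $1-E_w>0$. At any other momentum, the $w$ filled levels are separated from the others by $2E_w>0$.

By the adiabatic theorem, a full cycle shifts all hole momenta by $2\pi/L$. Its net effect is to fill the level at $k_1$ and to empty the level at $k_n+2\pi/L$.

It remains to locate these two levels. The vector $v_j=a^{w-j}$ satisfies $\|\mathsf Mv\|=a^w$, and the second-smallest singular value is at least $1-a$. So the right singular vector for $\zeta_w$ is within $O(a^w)$ of the normalized $v$, which is bound to one edge. By reflection, the left singular vector is bound to the other edge.

By Eq. (S7), the level $-E_w$ has weights $\frac12(1\pm m/E_w)$ on these two vectors. At $k\approx\pm k_w$ we have $m/E_w=\pm1+O(e^{-cw})$. The two levels therefore lie in opposite halves of the stripe, up to a weight $O(e^{-cw})$, and one particle crosses the midline.

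Time reversal exchanges $k$ and $-k$, so the direction of transport is opposite in stripes of opposite spin. Adding the contributions of two adjacent stripes gives Eq. (9). ∎
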